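\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\tilde{\mathbf T}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bg}{\mathbf g}
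\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bGam}{\boldsymbol\Gamma}
\newcommand{\bLam}{\boldsymbol\Lambda}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bPi}{\boldsymbol\Pi}

\title{\textbf{A Short Proof of the Joint CLT for Debiased Ridge Regression\\ in High-Dimensional Time Series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals for a dense regression signal require a limit law for individual coordinates of an estimator. Lahiry and Tieplova recently obtained such a law for debiased ridge regression when groups of covariates follow different autoregressive processes and the dimension is proportional to the sample size. Their proof combines two rounds of column removal with imported first- and second-order deterministic equivalents. We give a short, self-contained proof. Rotational symmetry within the groups reduces the central limit theorem to one second moment per group. That moment is read off by differentiating the mean resolvent with respect to groupwise ridge penalties. The only probabilistic tools are Gaussian integration by parts and the Gaussian Poincar\'e inequality, each applied once. The proof covers general block covariances, allows the selected coefficients to be $o(\sqrt p)$ rather than bounded, and also gives the asymptotic risk.
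\end{abstract}

\section{Introduction}

Covariates recorded over time, as in economics or neuroimaging, give design matrices with dependent rows. For sparse signals, regularized estimation with such designs was analyzed by Basu and Michailidis \cite{BM}. Dense signals call for a different theory. When the dimension $p$ is comparable to the sample size $N$, estimators are inconsistent, and one looks instead for an exact description of their bias and fluctuations.

Tieplova, Lahiry and Barbier \cite{TLB} studied this regime from a Bayesian viewpoint, for covariates that split into $k$ blocks of AR(1) processes. Lahiry and Tieplova \cite{LT} then analyzed ridge regression in the same model. Their principal result \cite[Theorem~3.2]{LT} says that finitely many ridge coordinates, after a blockwise rescaling, are asymptotically independent, Gaussian and centered at the true coefficients, with explicit variances.

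The proof in \cite{LT}, the only one we know of, goes as follows. The selected columns are removed by Woodbury's identity, leaving a conditionally Gaussian vector. Its conditional variance, a quadratic form in two resolvents, is shown to concentrate. The mean of this form is computed by removing a further column. The limits are then supplied by two results of Benaych-Georges and Couillet \cite{BGC}: a deterministic equivalent for the resolvent, and one for a product of two resolvents with a covariance matrix between them.

In this paper we prove the theorem without removing any column and without quoting any result of random matrix theory.

\subsection{Major contributions}

\paragraph{1. Normality from symmetry.}
We first reduce to the case where the selected coefficients vanish. The selected coordinates of the estimator are then exactly coordinates of uniform points on spheres, one sphere per block. The radii are Lipschitz functions of the estimator, so they concentrate. Only a second moment remains to be found.

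\paragraph{2. The variance from a first-order equation.}
If each block has its own penalty, this second moment is determined by the mean resolvent and its derivatives in the penalties. One integration by parts shows that the mean resolvent nearly solves the fixed-point equation, and we differentiate that approximate equation. The chain rule produces the matrix $(\bI_k-\bOm)^{-1}$ of the variance formula. It also proves that this inverse exists and is bounded, so no spectral radius estimate is needed.

\paragraph{3. Scope.}
We obtain \cite[Theorem~3.2]{LT} in full, including the existence of the limiting variances and the extension to general covariances in \cite[Remark~3.1]{LT}. The selected coefficients need only be $o(\sqrt p)$. The risk formula \cite[Theorem~3.1]{LT} follows in a few lines.

\subsection{Related literature}

Debiasing in the proportional regime is treated by Bellec and Zhang \cite{BZ} for independent Gaussian rows, and by Li and Sur \cite{LS} for right-rotationally invariant designs, which include the case $k=1$. The risk of ridge regression with correlated samples is computed in \cite{AZP,MH}. Message passing for designs with several invariant blocks is studied in \cite{Cak}.

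The devices we use are known, and the contribution is their combination into a short proof. Representing an estimator through a uniform direction goes back at least to El Karoui et al.\ \cite{EK}. Our version is a blockwise form of \cite[Lemma~2.1]{ZSC}, where Zhao, Sur and Cand\`es use it to prove a CLT for logistic regression. Obtaining a squared resolvent by differentiating in the penalty is standard \cite{DW}, and \cite{LT} does so with a single penalty to compute the risk. Ignatiadis and Lolas \cite{IL} derive risk formulas with one penalty per group.

Combining integration by parts with the Poincar\'e inequality is the method of Pastur and Shcherbina \cite{PS}. Our identity \eqref{eq:stein} is a compact form of the loop equations of \cite{BGC}, and the statement of Proposition~\ref{prop:key} is essentially contained in that paper. The stability bound \eqref{eq:stab} uses the scaling argument of Yates \cite{Yates}. The comparison of Toeplitz and circulant matrices is classical \cite{Gray}.

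\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states two facts about the resolvent and deduces the risk formula and the joint CLT. Section~\ref{sec:disc} comments on the method. The two facts are proved in Appendix~\ref{app:de}, and Appendix~\ref{app:ar} evaluates the limiting variances for AR(1) covariates.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the positive semidefinite order, and $\one$ for the all-ones vector in $\R^k$. Limits are taken as $N,p\to\infty$. Constants $C$ do not depend on $N$ or $p$. Error terms in matrix identities are measured in operator norm.

\section{Preliminaries}\label{sec:prelim}

Fix $k$ and partition $\{1,\dots,p\}$ into blocks $I_1,\dots,I_k$ of sizes $p_a$. Assume that $N/p\to c\in(0,\infty)$ and $p_a/p\to\ell_a>0$. Let $\bP_a$ be the coordinate projection onto $I_a$. We observe $\bX$ and
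\begin{equation}\label{eq:model}
 \bY=\bX\bbeta+\bZ,\qquad
 \bX=p^{-1/2}\bigl(\bLam_1^{1/2}\bG^{(1)},\dots,\bLam_k^{1/2}\bG^{(k)}\bigr).
\end{equation}
Here $\bG=(\bG^{(1)},\dots,\bG^{(k)})$ is an $N\times p$ matrix of independent standard Gaussians, and $\bZ\sim\mathcal N(0,\sigma^2\bI_N)$ is independent of $\bG$. The signal $\bbeta$ is deterministic, with blocks $\bbeta^{(a)}$. In the notation of \cite{LT}, $\bX=p^{-1/2}\boldsymbol\Phi_N$.

The matrices $\bLam_a$ are deterministic and positive semidefinite, and throughout we assume
\begin{equation}\label{eq:assume}
 \|\bLam_a\|=O(1),\qquad \liminf\tfrac1p\Tr\bLam_a>0 .
\end{equation}
The time series model of \cite{LT} is the case
\begin{equation}\label{eq:ar}
 (\bLam_a)_{ii'}=\lambda_a^{|i-i'|}/(1-\lambda_a^2),\qquad \lambda_a\in(-1,1)\text{ fixed}.
\end{equation}
It satisfies \eqref{eq:assume}, since the absolute row sums are at most $(1-|\lambda_a|)^{-2}$ and the diagonal entries are at least $1$.

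Fix $\kappa>0$, and put $\bQ=(\bX^\top\bX+\kappa\bI_p)^{-1}$ and $\bW=\bX\bQ$. The ridge estimator is
\begin{equation}\label{eq:ridge}
 \hat\bbeta=\bQ\bX^\top\bY=\bbeta-\kappa\bQ\bbeta+\bW^\top\bZ,
 \qquad\text{and}\qquad \bW^\top\bW=\bQ-\kappa\bQ^2 .
\end{equation}
Its mean involves $\E\bQ$, and its second moments involve the sums $\sum_{l\in I_b}\E Q_{jl}^2$. To reach both at once, we give each block its own penalty. For $\bt\in[\kappa,\kappa+1]^k$ let
\[
 \bQ(\bt)=\Bigl(\bX^\top\bX+\sum_a t_a\bP_a\Bigr)^{-1},\qquad \bW(\bt)=\bX\bQ(\bt),
\]
so that $\bQ=\bQ(\kappa\one)$. Then
\begin{equation}\label{eq:dt}
 \frac{\partial\bQ(\bt)}{\partial t_b}=-\bQ(\bt)\bP_b\bQ(\bt),
 \qquad\text{that is, on the diagonal,}\qquad
 \frac{\partial Q_{jj}(\bt)}{\partial t_b}=-\sum_{l\in I_b}Q_{jl}(\bt)^2 .
\end{equation}

The design has the following symmetry. If $\bO$ is orthogonal and commutes with every $\bP_a$, then $\bX\bO^\top$ has the law of $\bX$. Replacing $\bX$ by $\bX\bO^\top$ turns $\bQ(\bt)$ into $\bO\bQ(\bt)\bO^\top$. Sign changes and permutations within blocks therefore show that $\E\bQ(\bt)$ and $\E\bQ^2$ are diagonal and constant on each block. We write
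\begin{equation}\label{eq:mu}
 \E\bQ(\bt)=\sum_a\mu_a(\bt)\bP_a .
\end{equation}

\section{Main results}\label{sec:main}

For $\bu\in[0,\infty)^k$ define
\[
 \bU(\bu)=\bI_N+\sum_b\frac{p_b}{p}u_b\bLam_b,\qquad
 \psi_a(\bu)=\frac1p\Tr\bigl[\bLam_a\bU(\bu)^{-1}\bigr].
\]
Since $\bU(\bu)\succeq\bI_N$, the function $\psi_a\ge0$ and its derivatives of order one and two are bounded uniformly in $\bu$ and $p$. Let $\bm=(m_a(\kappa))_{a=1}^k$ be the positive solution of
\begin{equation}\label{eq:fp}
 1/m_a=\kappa+\psi_a(\bm),\qquad a=1,\dots,k.
\end{equation}
A solution exists by Brouwer's theorem, applied to $\bu\mapsto(1/(\kappa+\psi_a(\bu)))_a$ on $[0,1/\kappa]^k$. Every positive solution lies in $[1/C,1/\kappa]^k$, and uniqueness follows from \eqref{eq:stab} below.

Following \cite{LT}, set $\bT=\kappa^{-1}\bU(\bm)^{-1}$ and
\[
 \Omega_{ab}=\ell_b\kappa^2m_b^2\,\frac1p\Tr(\bLam_a\bT\bLam_b\bT),\qquad
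 \zeta_a=\frac1p\Tr(\bT\bLam_a\bT).
\]
These quantities are bounded. Differentiating $\psi_a$ and using $p_b/p\to\ell_b$ gives
\begin{equation}\label{eq:dpsi}
 \partial_b\psi_a(\bm)=-\Omega_{ab}/m_b^2+o(1).
\end{equation}

We need two facts about the resolvent. Both are proved in Appendix~\ref{app:de}.

\begin{lemma}[Concentration]\label{lem:conc}
Let $f:\R^p\to\R$ be $1$-Lipschitz, and let $\bg\sim\mathcal N(0,\bI_N)$ be independent of $\bX$. For all $\bu\in\R^p$, $s\ge0$ and $\bt\in[\kappa,\kappa+1]^k$,
\[
 \Var f\bigl(\bQ(\bt)\bu+s\bW(\bt)^\top\bg\bigr)\le C\bigl(\|\bu\|^2/p+s^2\bigr).
\]
\end{lemma}

Taking $s=0$, a coordinate vector $\bu$ and a coordinate function $f$ gives
\begin{equation}\label{eq:varQ}
 \Var Q_{jl}(\bt)\le C/p .
\end{equation}
Taking $s=\sigma$ and $\bu=-\kappa\bbeta$ gives $\Var f(\hat\bbeta)=O(1)$ whenever $\|\bbeta\|^2=O(p)$. Any $\rho\ge0$ satisfies $0\le(\E\rho^2)^{1/2}-\E\rho\le(\Var\rho)^{1/2}$. Hence, for such $\bbeta$ and any nonnegative $1$-Lipschitz $f$,
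\begin{equation}\label{eq:shell}
 f(\hat\bbeta)=\bigl(\E f(\hat\bbeta)^2\bigr)^{1/2}+O_{\mathbb P}(1).
\end{equation}

\begin{proposition}[Two moments of the resolvent]\label{prop:key}
For large $p$, the matrix $\bB=(\bI_k-\bOm)^{-1}$ exists and is bounded. For $j\in I_a$,
\[
 \E Q_{jj}=m_a+O(p^{-1/2}),\qquad
 \sum_{l\in I_b}\E Q_{jl}^2=m_a^2B_{ab}+o(1).
\]
\end{proposition}

\subsection{Characterizing the asymptotic risk}

The following is \cite[Theorem~3.1]{LT}. It is not used in the proof of the CLT.

\begin{theorem}\label{thm:risk}
If $\|\bbeta\|^2=O(p)$, then
\[
 \frac1p\|\hat\bbeta-\bbeta\|^2
 =-\kappa^2\sum_a\frac{\|\bbeta^{(a)}\|^2}{p}m_a'(\kappa)
  +\sigma^2\sum_a\frac{p_a}{p}\bigl(m_a(\kappa)+\kappa m_a'(\kappa)\bigr)+o_{\mathbb P}(1).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:dpsi}, differentiating \eqref{eq:fp} in $\kappa$ gives $(\bI_k-\bOm+o(1))\by=\one$ for $y_a=-m_a'/m_a^2$. This matrix is invertible for large $p$, so the implicit function theorem justifies the differentiation, and $-m_a'=m_a^2[\bB\one]_a+o(1)$. Proposition~\ref{prop:key} now gives $\E\bQ^2=-\sum_am_a'\bP_a+o(1)$. Insert this in the identity
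\[
 \E\|\hat\bbeta-\bbeta\|^2=\kappa^2\bbeta^\top\E[\bQ^2]\bbeta+\sigma^2\Tr\E[\bQ-\kappa\bQ^2],
\]
which follows from \eqref{eq:ridge}, and apply \eqref{eq:shell} with $f=\|\cdot-\bbeta\|$.
\end{proof}

\subsection{Joint CLT}

The debiasing factors are
\[
 \mathcal C_a=(1-\kappa m_a)^{-1}=1+\kappa/\psi_a(\bm).
\]
We have $\bI_N\preceq\bU(\bm)\preceq C\bI_N$, so $\psi_a(\bm)$ is comparable to $\frac1p\Tr\bLam_a$. The trace condition in \eqref{eq:assume} thus says exactly that the $\mathcal C_a$ are bounded.

\begin{theorem}\label{thm:clt}
Suppose that $\|\bbeta^{(b)}\|^2/p_b\to v_b\in[0,\infty)$ for every $b$. Fix $q$ and block labels $a_1,\dots,a_q$. Let $j_1,\dots,j_q$ be distinct deterministic coordinates with $j_r\in I_{a_r}$ and $\beta_{j_r}=o(\sqrt p)$. Put
\begin{equation}\label{eq:V}
 V_{a,p}=\mathcal C_a^2\kappa^2m_a^2\bigl[\bB\bOm\bv+\sigma^2\bB\bzeta\bigr]_a .
\end{equation}
In the AR(1) model \eqref{eq:ar}, the limits $V_a=\lim V_{a,p}$ exist and
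\[
 \bigl(\mathcal C_{a_r}\hat\beta_{j_r}-\beta_{j_r}\bigr)_{r=1}^q
 \xrightarrow{\ \mathrm d\ }\mathcal N_q\bigl(0,\operatorname{diag}(V_{a_1},\dots,V_{a_q})\bigr).
\]
The same convergence holds for any covariances satisfying \eqref{eq:assume} for which the limits $V_a$ exist.
\end{theorem}

\begin{remark}
Written out in coordinates, $\lim V_{a,p}$ is the variance $V_a(\kappa)$ of \cite[Theorem~3.2]{LT}, where $\beta_{j_r}=O(1)$ is assumed. As there, some or all of the $v_b$ may be zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The existence of the limits under \eqref{eq:ar} is a deterministic fact, checked in Proposition~\ref{prop:ar}. We prove the convergence in three steps.

\smallskip
\emph{Step 1: the selected coefficients may be set to zero.}
Let $\bbeta'$ be $\bbeta$ with coordinates $j_1,\dots,j_q$ replaced by zero. Let $\hat\bbeta'$ be the ridge estimator for the response $\bX\bbeta'+\bZ$. By \eqref{eq:ridge},
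\[
 \hat\beta_{j_r}=\hat\beta'_{j_r}+\sum_{s=1}^q(\delta_{rs}-\kappa Q_{j_rj_s})\beta_{j_s}.
\]
By \eqref{eq:mu}, \eqref{eq:varQ} and Proposition~\ref{prop:key}, $Q_{j_rj_s}=\delta_{rs}m_{a_r}+O_{\mathbb P}(p^{-1/2})$. Since $\beta_{j_s}=o(\sqrt p)$, it follows that
\[
 \mathcal C_{a_r}\hat\beta_{j_r}-\beta_{j_r}=\mathcal C_{a_r}\hat\beta'_{j_r}+o_{\mathbb P}(1).
\]
The signal $\bbeta'$ has the same limits $v_b$. So from now on we assume $\beta_{j_1}=\dots=\beta_{j_q}=0$.

\smallskip
\emph{Step 2: the second moment.}
Let $j\in I_a$ be a selected coordinate. Since $\beta_j=0$, \eqref{eq:ridge} gives
\[
 \E\hat\beta_j^2=\kappa^2\,\E(\bQ\bbeta)_j^2+\sigma^2\,\E(\bQ-\kappa\bQ^2)_{jj}.
\]
If $j,l,l'$ are distinct, changing the sign of column $l$ shows that $\E Q_{jl}Q_{jl'}=0$. Permuting columns shows that $\E Q_{jl}^2$ is constant over $l\in I_b\setminus\{j\}$. Also $\E Q_{jj}^2=m_a^2+o(1)$ by \eqref{eq:varQ} and Proposition~\ref{prop:key}. Using that proposition again, together with $\bB-\bI_k=\bB\bOm$, we get
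\[
 \E(\bQ\bbeta)_j^2
 =\sum_b\frac{\|\bbeta^{(b)}\|^2}{p_b-\delta_{ab}}\sum_{l\in I_b\setminus\{j\}}\E Q_{jl}^2
 =m_a^2\sum_bv_b(B_{ab}-\delta_{ab})+o(1)
 =m_a^2[\bB\bOm\bv]_a+o(1).
\]
For the noise term put $s_b=1/m_b$. The definition of $\bOm$ and \eqref{eq:fp} give, with $\bU=\bU(\bm)$,
\[
 [\bOm\bs]_a=\frac1p\Tr\bigl[\bLam_a\bU^{-1}(\bU-\bI_N)\bU^{-1}\bigr]+o(1)
 =s_a-\kappa-\kappa^2\zeta_a+o(1).
\]
Hence $\bs=\kappa\bB\one+\kappa^2\bB\bzeta+o(1)$, and Proposition~\ref{prop:key} yields
\[
 \E(\bQ-\kappa\bQ^2)_{jj}=m_a^2[\bs-\kappa\bB\one]_a+o(1)=\kappa^2m_a^2[\bB\bzeta]_a+o(1).
\]
Adding the two terms, we obtain
\begin{equation}\label{eq:second}
 \mathcal C_a^2\,\E\hat\beta_j^2=V_{a,p}+o(1)\longrightarrow V_a .
\end{equation}

\smallskip
\emph{Step 3: normality.}
Let $E_a$ be the space of vectors supported on $I_a$ and orthogonal to $\bbeta$. Its dimension $n_a$ is $p_a-1$ or $p_a$. By Step~1, the $j_r$th coordinate vector lies in $E_{a_r}$. Let $\bPi_a$ be the orthogonal projection onto $E_a$, and put $\rho_a=\|\bPi_a\hat\bbeta\|$.

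Let $\bO$ act on $E_1,\dots,E_k$ by independent Haar orthogonal maps, independent of $(\bX,\bZ)$, and as the identity on the orthogonal complement of their sum. Then $\bO$ fixes $\bbeta$ and commutes with every $\bP_a$. Replacing $\bX$ by $\bX\bO^\top$ leaves $\bY$ unchanged and turns $\hat\bbeta$ into $\bO\hat\bbeta$. So $\bO\hat\bbeta$ has the law of $\hat\bbeta$.

Given $\hat\bbeta$, the vectors $\bPi_a\bO\hat\bbeta$ are independent and uniform on the spheres of radius $\rho_a$ in $E_a$. Thus, with $\bg\sim\mathcal N(0,\bI_p)$ independent of $\hat\bbeta$,
\begin{equation}\label{eq:sphere}
 \bigl(\hat\beta_{j_r}\bigr)_{r=1}^q\overset{\mathrm d}{=}
 \Bigl(\frac{\rho_{a_r}}{\|\bPi_{a_r}\bg\|}\,g_{j_r}\Bigr)_{r=1}^q .
\end{equation}
In particular $\E\rho_{a_r}^2=n_{a_r}\E\hat\beta_{j_r}^2$. By \eqref{eq:shell} and \eqref{eq:second}, $\mathcal C_{a_r}\rho_{a_r}/\sqrt{n_{a_r}}\to\sqrt{V_{a_r}}$ in probability. By the law of large numbers, $\|\bPi_a\bg\|/\sqrt{n_a}\to1$ in probability. The $g_{j_r}$ are independent standard Gaussians, so Slutsky's theorem applied to \eqref{eq:sphere} completes the proof.
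\end{proof}

\section{Discussion}\label{sec:disc}

The proof separates the shape of the limit law from its scale. The Gaussian shape and the independence of the coordinates come from the exact identity \eqref{eq:sphere}. The scale comes from the first-order equation \eqref{eq:fp} and its derivatives in the penalties. The AR(1) structure is needed only to make the deterministic sequence $V_{a,p}$ converge. We have not revisited the variance estimators or the Bayesian results of \cite{LT}.

The argument relies on rotational symmetry within large blocks. It therefore does not extend as it stands to non-Gaussian covariates, or to models in which every column has its own autoregressive parameter.

\section*{Disclosure of AI Use}

This paper, including its proofs, was written by an AI system.

\appendix

\section{Deterministic equivalents}\label{app:de}

We use two textbook facts about Gaussian vectors \cite[Section~2.1]{PS}.
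\begin{itemize}
\item \emph{Poincar\'e inequality.} If $\bg$ is standard Gaussian and $F$ is $C^1$ with polynomially bounded gradient, then $\Var F(\bg)\le\E\|\nabla F(\bg)\|^2$.
\item \emph{Integration by parts.} If $\bx\sim\mathcal N(0,\boldsymbol\Sigma)$ in $\R^N$ and $h:\R^N\to\R^N$ is $C^1$ with bounded Jacobian $Dh$, then $\E[\bx\,h(\bx)^\top]=\boldsymbol\Sigma\,\E[Dh(\bx)^\top]$.
\end{itemize}
In this appendix $\bQ$ and $\bW$ stand for $\bQ(\bt)$ and $\bW(\bt)$, and all bounds are uniform in $\bt\in[\kappa,\kappa+1]^k$. Put $\bR=\bI_N-\bX\bQ\bX^\top$. From $\bQ^{1/2}\bX^\top\bX\bQ^{1/2}\preceq\bI_p$ we get $\|\bX\bQ^{1/2}\|\le1$. Hence, for every $\bX$,
\begin{equation}\label{eq:norms}
 \|\bQ\|\le\kappa^{-1},\qquad \|\bW\|\le\kappa^{-1/2},\qquad \|\bR\|\le1 .
\end{equation}
The differentials with respect to $\bX$ are
\begin{equation}\label{eq:dX}
 d\bQ=-\bQ\,d\bX^\top\,\bW-\bW^\top d\bX\,\bQ,\qquad
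 d\bW=\bR\,d\bX\,\bQ-\bW\,d\bX^\top\,\bW .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:conc}}

By mollification we may assume that $f$ is smooth. By \eqref{eq:model}, $\|d\bX\|\le Cp^{-1/2}\|d\bG\|_F$. So \eqref{eq:norms} and \eqref{eq:dX} give
\[
 \|d(\bQ\bu+s\bW^\top\bg)\|\le Cp^{-1/2}(\|\bu\|+s\|\bg\|)\|d\bG\|_F+Cs\|d\bg\| .
\]
The gradient of $f(\bQ\bu+s\bW^\top\bg)$ in $(\bG,\bg)$ therefore has squared norm at most $C(\|\bu\|^2+s^2\|\bg\|^2)/p+Cs^2$. Apply the Poincar\'e inequality and use $\E\|\bg\|^2=N\le Cp$. \qed

\subsection{Proof of Proposition~\ref{prop:key}}

\emph{Step 1: the mean resolvent nearly solves the fixed-point equation.}
Write $\bmu=\bmu(\bt)$ as in \eqref{eq:mu}. Let $\bx_j$ and $\bw_j$ be the $j$th columns of $\bX$ and $\bW$. For $j\in I_a$ we have $\bx_j\sim\mathcal N(0,\bLam_a/p)$, independently of the other columns. By \eqref{eq:dX}, the Jacobian of $\bw_j$ with respect to $\bx_j$ is the symmetric matrix $Q_{jj}\bR-\bw_j\bw_j^\top$. Integrating by parts and summing over $j\in I_a$ gives
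\begin{equation}\label{eq:stein}
 \E[\bX\bP_a\bW^\top]
 =\frac1p\bLam_a\,\E\Bigl[\sum_{j\in I_a}Q_{jj}\bR-\bW\bP_a\bW^\top\Bigr]
 =\frac{p_a}{p}\mu_a\bLam_a\,\E\bR+O(p^{-1/2}).
\end{equation}
The last equality uses \eqref{eq:norms} and the bound $\E|Q_{jj}-\mu_a|\le Cp^{-1/2}$ from \eqref{eq:varQ}.

Summing \eqref{eq:stein} over $a$ gives $\bI_N-\E\bR=(\bU(\bmu)-\bI_N)\E\bR+O(p^{-1/2})$. Therefore
\[
 \E\bR=\bU(\bmu)^{-1}+O(p^{-1/2}).
\]
Now take the trace of \eqref{eq:stein} and divide by $p_a$. The left side becomes $p_a^{-1}\E\Tr[\bP_a\bQ\bX^\top\bX]=1-t_a\mu_a$. The right side becomes $\mu_a\psi_a(\bmu)+O(p^{-1/2})$. Thus
\begin{equation}\label{eq:eps}
 \varepsilon_a(\bt):=\mu_a(\bt)\bigl(t_a+\psi_a(\bmu(\bt))\bigr)-1=O(p^{-1/2}).
\end{equation}

\smallskip
\emph{Step 2: approximate solutions are close to $\bm$.}
Put $F_a(\bu)=u_a(\kappa+\psi_a(\bu))$, so that \eqref{eq:fp} reads $F(\bm)=\one$. We claim that for $\delta>0$ and $\bu,\by\in[\delta,1/\kappa]^k$,
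\begin{equation}\label{eq:stab}
 \|\bu-\by\|_\infty\le(\delta\kappa^2)^{-1}\|F(\bu)-F(\by)\|_\infty .
\end{equation}
By symmetry it suffices to bound each $u_b-y_b$ from above. Let $\theta=\max_bu_b/y_b$, attained at $b=a$. We may assume $\theta>1$. Then $\bU(\bu)\preceq\theta\bU(\by)$, so $\psi_a(\bu)\ge\psi_a(\by)/\theta$, that is, $u_a\psi_a(\bu)\ge y_a\psi_a(\by)$. Hence
\[
 F_a(\bu)-F_a(\by)\ge\kappa(u_a-y_a)\ge\kappa\delta(\theta-1).
\]
Since $u_b-y_b\le(\theta-1)/\kappa$ for every $b$, the claim follows.

By \eqref{eq:eps}, $F(\bmu(\kappa\one))=\one+O(p^{-1/2})$. As $\psi_a$ is bounded, $\bmu(\kappa\one)$ and $\bm$ lie in $[\delta,1/\kappa]^k$ for a fixed $\delta>0$ and all large $p$. So \eqref{eq:stab} gives $\bmu(\kappa\one)=\bm+O(p^{-1/2})$, which is the first formula of the proposition.

\smallskip
\emph{Step 3: differentiate \eqref{eq:eps}.}
By \eqref{eq:dt} and \eqref{eq:norms}, the first and second derivatives of $\bmu$ are bounded. The same holds for $\psi_a$, and hence for $\varepsilon_a$. Taylor's formula with step $h=p^{-1/4}$ in the variable $t_b$ gives
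\[
 |\partial_b\varepsilon_a(\kappa\one)|\le\frac2h\sup_{\bt}|\varepsilon_a(\bt)|+Ch=O(p^{-1/4}).
\]
On the other hand, the chain rule at $\bt=\kappa\one$ gives
\[
 \partial_b\varepsilon_a
 =\bigl(\kappa+\psi_a(\bmu)\bigr)\partial_b\mu_a
  +\mu_a\Bigl(\delta_{ab}+\sum_{d=1}^k\partial_d\psi_a(\bmu)\,\partial_b\mu_d\Bigr).
\]
Define the bounded matrix $\Gamma_{ab}=-\partial_b\mu_a(\kappa\one)/m_a^2$. By Step~2 we may replace the undifferentiated occurrences of $\bmu$ by $\bm$, at a cost $o(1)$. Using \eqref{eq:fp} and \eqref{eq:dpsi}, we find
\[
 \partial_b\varepsilon_a=m_a\bigl[-\bGam+\bI_k+\bOm\bGam\bigr]_{ab}+o(1).
\]
Since $m_a\ge\delta$, this shows that
\[
 (\bI_k-\bOm)\bGam=\bI_k+o(1).
\]
So $\bI_k-\bOm$ is invertible for large $p$, and its inverse $\bB=\bGam+o(1)$ is bounded. Finally, \eqref{eq:dt} at $\bt=\kappa\one$ gives $\sum_{l\in I_b}\E Q_{jl}^2=m_a^2\Gamma_{ab}$ for $j\in I_a$. This proves the second formula. \qed

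\section{Additional results}\label{app:ar}

It remains to check that $V_{a,p}$ converges in the AR(1) model. The limits below agree with those of \cite[Proposition~D.1]{LT}. Put
\[
 f_a(\theta)=|1-\lambda_ae^{i\theta}|^{-2},\qquad
 \tau_{\bu}(\theta)=1+\sum_b\ell_bu_bf_b(\theta).
\]

\begin{proposition}\label{prop:ar}
Under \eqref{eq:ar}, $\bm$ converges to a positive vector $\bar\bm$, and
\[
 \frac1{\bar m_a}=\kappa+\frac c{2\pi}\int_0^{2\pi}\frac{f_a}{\tau_{\bar\bm}}\,d\theta,\qquad
 \Omega_{ab}\to\frac{c\ell_b\bar m_b^2}{2\pi}\int_0^{2\pi}\frac{f_af_b}{\tau_{\bar\bm}^2}\,d\theta,\qquad
 \zeta_a\to\frac c{2\pi\kappa^2}\int_0^{2\pi}\frac{f_a}{\tau_{\bar\bm}^2}\,d\theta .
\]
Moreover $\mathcal C_a$ and $\bB$ converge, and hence so does $V_{a,p}$.
\end{proposition}

\begin{proof}
The density of a stationary AR(1) process gives
\[
 \bx^\top\bLam_a^{-1}\bx=(1-\lambda_a^2)x_1^2+\sum_{i=2}^N(x_i-\lambda_ax_{i-1})^2 .
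\]
Let $\bS$ be the cyclic shift. This quadratic form differs from $\|(\bI_N-\lambda_a\bS)\bx\|^2$ by a form in $x_1,x_N$ only. So $\bLam_a$ differs from the circulant matrix $[(\bI_N-\lambda_a\bS)^\top(\bI_N-\lambda_a\bS)]^{-1}$ by a matrix of rank at most two. These circulants are simultaneously diagonalizable, with eigenvalues $f_a(2\pi n/N)$, $n=1,\dots,N$.

Replacing every $\bLam_a$ by its circulant changes each of
\[
 \bLam_a\bU(\bu)^{-1},\qquad \bLam_a\bU(\bu)^{-1}\bLam_b\bU(\bu)^{-1},\qquad \bLam_a\bU(\bu)^{-2}
\]
by a matrix of bounded rank and norm. Their traces divided by $p$ are therefore Riemann sums up to $O(1/p)$. Uniformly in $\bu\in[0,1/\kappa]^k$, they converge to $c/(2\pi)$ times the integrals of $f_a/\tau_{\bu}$, $f_af_b/\tau_{\bu}^2$ and $f_a/\tau_{\bu}^2$, respectively.

In particular, the maps $F=F_N$ of \eqref{eq:stab} converge uniformly on $[0,1/\kappa]^k$. Write $\bm_N$ for the solution at sample size $N$. Since $F_N(\bm_N)=\one=F_{N'}(\bm_{N'})$, the bound \eqref{eq:stab} gives
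\[
 \|\bm_N-\bm_{N'}\|_\infty\le C\|F_{N'}(\bm_{N'})-F_N(\bm_{N'})\|_\infty\longrightarrow0 .
\]
So $\bm_N$ converges, and the three displayed formulas follow. The first of them gives $\kappa\bar m_a<1$, so $\mathcal C_a$ converges. Since $\bB$ is bounded, the limit of $\bI_k-\bOm$ is invertible, and $\bB$ converges to its inverse.
\end{proof}

\end{document}
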